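\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of regularity at a common free boundary]{A short proof of the regularity of minimal submanifolds and mean curvature flows with a common free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krummel proved that $C^{1,\mu}$ minimal submanifolds which balance along a common boundary, and are not all tangent there, are smooth up to that boundary, and real-analytic if the ambient manifold is real-analytic. He also proved the corresponding smoothness and second Gevrey regularity for parabolic $C^{2+\mu}$ mean curvature flows.

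We give one short proof of both theorems, in every dimension and codimension. In a suitable parametrization, the problem is a small perturbation of uncoupled Dirichlet and Neumann problems for the heat equation. We use only the Schauder estimates for the scalar heat and Laplace operators. There is no complementing condition to check, and the analytic and Gevrey bounds are proved directly.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns finitely many submanifolds that are joined along their boundaries and are either in equilibrium for area or move by mean curvature. Our purpose is to give a short proof of two theorems of Krummel~\cite{Kr16}. The first is the following.

\medskip
\noindent\textbf{Theorem A.} \textit{Let $V=\sum_{k=1}^q\theta_k|M_k|$, $q\geq3$, be a stationary sum of $n$-dimensional $C^{1,\mu}$ submanifolds-with-boundary of a smooth $(n+l)$-dimensional Riemannian manifold $N$, all with boundary $\Gamma$. Assume that at no point of $\Gamma$ do all the tangent planes of the $M_k$ coincide. Then $\Gamma$ is smooth, and the $M_k$ are smooth up to $\Gamma$. If $N$ is real-analytic, the same holds with ``real-analytic'' in place of ``smooth''.}
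\medskip

As in the precise formulation \cite[Theorem 3.1]{Kr16}, stationarity is expressed by two conditions: each sheet $M_k$ is minimal, and the conormals, weighted by the multiplicities $\theta_k$, add up to zero along $\Gamma$. The case of three hypersurfaces goes back to Kinderlehrer, Nirenberg, and Spruck~\cite{KNS}, and that of any number of hypersurfaces to~\cite{Kr14}. The second theorem is the parabolic counterpart.

\medskip
\noindent\textbf{Theorem B.} \textit{Let $V_t=\sum_{k=1}^q\theta_k|M_{k,t}|$, $q\geq3$, be a Brakke flow in $N$ whose sheets are parabolic $C^{2+\mu}$ up to a common boundary $\Gamma_t$. Assume that at no point of $\Gamma_t$ do all their tangent planes coincide. Then $\Gamma_t$ and $M_{k,t}$ are smooth in time-space. If $N$ is real-analytic, they are second Gevrey in time-space and real-analytic at each fixed time.}
\medskip

Here, as in \cite[Theorem 3.3]{Kr16}, the hypothesis is that each sheet moves by mean curvature and that the conormals balance at each time. These theorems supply the higher regularity at junctions such as those produced by Simon's theorem~\cite{Sim93}. We refer to~\cite{Kr16} for applications to stable hypersurfaces, two-valued minimal graphs, and flows with triple edges.

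The proof in~\cite{Kr16} flattens $\Gamma$ by a hodograph transformation built from two of the sheets, and verifies the complementing condition for the resulting system by expanding a determinant. Theorem A then follows from the theory of elliptic systems of Agmon, Douglis, and Nirenberg and from Morrey's analyticity theorem. Theorem B requires Solonnikov's theory of parabolic systems and a long majorant computation.

We avoid all of these steps. We parametrize the sheets over one half-space, taking as unknown the list $v=(v_1,\dots,v_q)$ of their displacements normal to their tangent planes at a fixed point of $\Gamma$. Each sheet is also moved within its tangent plane by a fixed linear function of $v$. The sheets are then attached to one another precisely when the boundary values of $v$ lie in a fixed linear subspace. Moreover, to second order the total area integrand is a constant plus $\frac12|Dv|^2$. So, up to small errors, $v$ solves the heat equation, its components orthogonal to the subspace satisfy a Dirichlet condition, and its components in the subspace satisfy a Neumann condition. A single estimate, Lemma~\ref{lem:local}, now gives smoothness in both theorems. Summing the same estimate over all derivatives, in a norm that is submultiplicative, reduces analyticity and Gevrey regularity to the inequality $A\leq C(\eps+A^2)$.

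Several of the ideas have antecedents. For three hypersurfaces, a tangential correction depending linearly on the normal displacements was introduced by Depner and Garcke and used by Depner, Garcke, and Kohsaka~\cite[Section 2]{DGK}. Their correction depends on the boundary values, which makes the system nonlocal, and they verify the complementing condition by an energy argument. Our correction is evaluated pointwise. Schulze and White~\cite[Section 3]{SW} used scalar Dirichlet and Neumann estimates for the heat equation to obtain a priori bounds for smooth flows of three sheets meeting at equal angles. Our orthogonal splitting generalizes their sums and differences. In the Gevrey estimate, the shrinking domains and the separate weight for normal derivatives follow Morrey and Nirenberg~\cite{MN}, and the norm is a form of the method of majorants used by Friedman~\cite{Fr}. See Blatt~\cite{Bl}, who builds on work of Kato and Hashimoto, for a related short proof of interior analyticity for elliptic equations.

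\medskip
\noindent\textbf{Organization of paper.} Section~\ref{sec:prelim} fixes notation, states the classical estimates that we quote, and puts them in the form we need. Section~\ref{sec:results} gives the precise versions of Theorems A and B. We prove them for smooth $N$ in Section~\ref{sec:smooth} and for real-analytic $N$ in Section~\ref{sec:gevrey}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $y=(y',y_n)\in\R^{n-1}\times\R$ and
\[
\HH=\{(t,y)\in\R\times\R^n:y_n\geq0\},\qquad S=\{(t,y):y_n=0\}.
\]
The spatial gradient is $D=(D_1,\dots,D_n)$, and $L=D_t-\Delta$. For a multi-index $\alpha=(\alpha_0,\dots,\alpha_n)$ let
\[
\partial^\alpha=D_t^{\alpha_0}D_1^{\alpha_1}\cdots D_n^{\alpha_n},\qquad
|\alpha|=2\alpha_0+\alpha_1+\dots+\alpha_n,\qquad
\#\alpha=\alpha_0+\dots+\alpha_n .
\]
We call $\#\alpha$ the \emph{length} of $\alpha$, and call $\alpha$ \emph{tangential} if $\alpha_n=0$. The multi-indices of length one are $e_0,\dots,e_n$.

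We give $\HH$ the parabolic distance $\max\{|t-\tilde t|^{1/2},\,\max_i|y_i-\tilde y_i|\}$. The closed ball in $\HH$ with center $Y\in\HH$ and radius $\rho$ is $Q_\rho(Y)$, and $Q_\rho=Q_\rho(0)$.

\subsection{Sums of submanifolds-with-boundary}
Let $M_1,\dots,M_q\subset N$ be $n$-dimensional submanifolds with common boundary $\Gamma$ and outward unit conormals $\eta_k$, and let $\theta_k>0$ be constants. We say that the sheets are \emph{balanced} if
\begin{equation}\label{eq:balance}
\sum_{k=1}^q\theta_k\eta_k=0\quad\text{on }\Gamma .
\end{equation}
For $C^2$ sheets with mean curvature vectors $H_k$, the first variation of $V=\sum\theta_k|M_k|$ along a vector field $\xi$ is
\[
\delta V(\xi)=\sum_{k=1}^q\theta_k\Big(\int_\Gamma g(\eta_k,\xi)-\int_{M_k}g(H_k,\xi)\Big),
\]
so \eqref{eq:balance} says that $\Gamma$ carries no first variation. We work with \eqref{eq:balance} and the equation of each sheet. When the sheets meet only along $\Gamma$, these conditions follow directly from the varifold definitions. One tests near a point of a single sheet to obtain its equation. One obtains \eqref{eq:balance} from the stationarity of the tangent cones along $\Gamma$ or, for a flow, from the existence of generalized mean curvature at almost every time. The theorems of Section~\ref{sec:results} do not require disjoint sheets.

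\subsection{Parabolic regularity}\label{sec:holder}
Fix $\mu\in(0,1)$. Let $[f]_0$ be the H\"older seminorm of exponent $\mu$ for the parabolic distance, and put
\[
[f]_1=[Df]_0+\sup_{t\neq\tilde t,\,y}\frac{|f(t,y)-f(\tilde t,y)|}{|t-\tilde t|^{(1+\mu)/2}},\qquad
[f]_2=[D^2f]_0+[D_tf]_0 .
\]
For $s=0,1,2$, the norm of the parabolic space $C^{s+\mu}$ is $\|f\|_s=\sup|f|+[f]_s$. We write $\|f\|_{s;Q}$ to indicate the domain. Norms on subsets of $S$ are taken in the variables $(t,y')$. For functions independent of $t$, the space $C^{s+\mu}$ is the usual $C^{s,\mu}$.

On the sets $Q_\rho(Y)$ with $\frac12\leq\rho\leq1$ we have, with uniform constants, the standard product and interpolation inequalities (see \cite[Chapter 8]{Kry})
\begin{gather}
\|f_1f_2\|_s\leq C\|f_1\|_s\|f_2\|_s,\qquad
\|\partial^\gamma f\|_{s'}\leq C\|f\|_s\quad\text{if }s'+|\gamma|\leq s,\label{eq:product}\\
\sum_{|\gamma|\leq s}\sup|\partial^\gamma f|\leq\kappa[f]_s+C_\kappa\sup|f|\qquad(\kappa>0),\label{eq:interp1}\\
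\|Df\|_0\leq C\big(\lambda\|f\|_2+\lambda^{-1}\|f\|_0\big)\qquad(0<\lambda\leq1).\label{eq:interp2}
\end{gather}

A family of submanifolds-with-boundary is $C^{2+\mu}$ if locally it is the graph of a $C^{2+\mu}$ function over a domain bounded by the graph of a $C^{2+\mu}$ function. Such functions are $C^1$ in all variables, so the implicit function theorem applies with $t$ as a parameter. The formulas for the derivatives of an implicit function show that it is again $C^{2+\mu}$.

\subsection{Schauder estimates}
We treat two cases together: either $s=2$, or $s=1$ \emph{and all functions are independent of $t$}. In the second case, $\|f\|_{-1}$ denotes the infimum of $\sum_{i=0}^n\|f_i\|_0$ over all ways of writing $f=f_0+\sum_{i=1}^nD_if_i$ as a distribution in the interior of the domain.

The only result on differential equations that we quote is the following. \textit{If $Y\in\HH$, $Q=Q_1(Y)$, and $u\in C^{s+\mu}(Q)$ is real-valued, then
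\begin{equation}\label{eq:schauder}
\|u\|_{s;Q_{1/2}(Y)}\leq C(n,\mu)\big(\|Lu\|_{s-2;Q}+\|D_nu\|_{s-1;Q\cap S}+\|u\|_{0;Q}\big),
\end{equation}
and the middle term may be omitted if $u=0$ on $Q\cap S$.} These are the interior, Neumann, and Dirichlet estimates for the heat operator when $s=2$ \cite[Chapter IV, \S10]{LSU}, and for the Laplacian when $s=1$ (\cite[\S9]{ADN}; see also \cite[\S8.11]{GT}).

We need to know how the estimate depends on the gap between the two domains.

\begin{lemma}\label{lem:local}
Let $\Pi$ be an orthogonal projection in a finite-dimensional inner product space $W$, and let $\frac12\leq\rho<\rho+\delta\leq1$. Suppose that $w\in C^{s+\mu}(Q_{\rho+\delta};W)$ and $h\in C^{s-1+\mu}(Q_{\rho+\delta};W)$ satisfy $w=\Pi w$ and $\Pi D_nw=h$ on $S$. Then
\[
\|w\|_{s;Q_\rho}\leq\tfrac18\|w\|_s+C\big(\|Lw\|_{s-2}+\|h\|_{s-1}+\delta^{-s}\|w\|_0\big),
\]
where the norms on the right are over $Q_{\rho+\delta}$ and $C=C(n,\mu,\dim W)$.
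\end{lemma}

\begin{proof}
Let $Y\in Q_\rho$. Choose $Y_*\in Q_\delta(Y)$, taking $Y_*\in S$ if $Q_\delta(Y)$ meets $S$. The function
\[
\tilde w(t,y)=\delta^{-s-\mu}\big(w(\delta^2t,\delta y)-w(Y_*)\big)
\]
is defined on the dilate $Q=Q_1(\tilde Y)$ of $Q_\delta(Y)$. It satisfies $\tilde w=\Pi\tilde w$ on $Q\cap S$, $[\tilde w]_s\leq[w]_s$, and $\|\tilde w\|_0\leq C\delta^{-s}[w]_0$. Furthermore
\[
\|L\tilde w\|_{s-2;Q}+\|\Pi D_n\tilde w\|_{s-1;Q\cap S}
\leq C\Big(\|Lw\|_{s-2}+\|h\|_{s-1}+\sum_{|\gamma|\leq s}\sup_Q|\partial^\gamma\tilde w|\Big).
\]
Indeed, the scaling preserves the seminorms $[h]_{s-1}$ and, when $s=2$, $[Lw]_0$, while the last sum bounds the corresponding suprema. When $s=1$ and $Lw=f_0+\sum D_if_i$, we represent $L\tilde w$ by the functions $\delta^{1-\mu}f_0(\delta y)$ and $\delta^{-\mu}(f_i(\delta y)-f_i(Y_*))$.

Take an orthonormal basis of $W$ adapted to $\Pi$. Apply \eqref{eq:schauder} to the components of $\Pi\tilde w$, and its Dirichlet version to those of $\tilde w-\Pi\tilde w$. With \eqref{eq:interp1} this gives
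\[
\|\tilde w\|_{s;Q_{1/2}(\tilde Y)}\leq C\kappa[w]_s+C_\kappa\big(\|Lw\|_{s-2}+\|h\|_{s-1}+\delta^{-s}\|w\|_0\big).
\]
For $|\gamma|=s$, the left side controls both $[\partial^\gamma w]_{0;Q_{\delta/2}(Y)}$ and $\delta^{-\mu}|\partial^\gamma w(Y)|$. As $Y$ ranges over $Q_\rho$, the first quantity bounds the H\"older quotients of $\partial^\gamma w$ at distances up to $\delta/2$, and the second bounds the remaining ones. Now choose $\kappa$ small.
\end{proof}

\section{Statement of main results}\label{sec:results}

Let $(N,g)$ be a smooth Riemannian manifold of dimension $n+l$, where $n,l\geq1$. Let $\mathcal O$ be an open neighborhood of a point $Z\in N$, and let $\theta_1,\dots,\theta_q$ be positive numbers, not necessarily integers. The precise forms of Theorems A and B are as follows.

\begin{theorem}\label{thm:A}
Let $M_1,\dots,M_q$ be embedded $n$-dimensional $C^{1,\mu}$ submanifolds-with-boundary of $\mathcal O$ with common boundary $\Gamma\ni Z$. Assume that their interiors are minimal submanifolds, that \eqref{eq:balance} holds, and that the planes $T_ZM_k$ are not all equal. Then, near $Z$, $\Gamma$ is a smooth submanifold and each $M_k$ is a smooth submanifold-with-boundary. If $(N,g)$ is real-analytic, then so are $\Gamma$ and the $M_k$ near $Z$, up to the boundary.
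\end{theorem}

\begin{theorem}\label{thm:B}
Let $I\ni0$ be an open interval, and let $\{M_{k,t}\}_{t\in I}$, $k=1,\dots,q$, be $C^{2+\mu}$ families of $n$-dimensional submanifolds-with-boundary of $\mathcal O$ with common boundaries $\Gamma_t$, where $Z\in\Gamma_0$. Assume that their interiors move by mean curvature, that \eqref{eq:balance} holds at every time, and that the planes $T_ZM_{k,0}$ are not all equal. Then, near $(0,Z)$, the families $\{\Gamma_t\}$ and $\{M_{k,t}\}$ are smooth in time-space, up to the boundary. If $(N,g)$ is real-analytic, they are second Gevrey there and their time-slices are real-analytic, again up to the boundary.
\end{theorem}

\begin{remark}\label{rem:gevrey}
In the analytic case we shall parametrize $M_{k,t}$ by embeddings $X_k(t,\cdot\,)$ such that, in analytic coordinates on $N$,
\begin{equation}\label{eq:gevreyX}
|\partial^\alpha X_k|\leq K^{|\alpha|+1}|\alpha|!\quad\text{for all }\alpha
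\end{equation}
on a neighborhood of $0$ in $\HH$. The restriction of $X_k$ to $S$ parametrizes $\Gamma_t$. Since $|\alpha|!\leq C^{|\alpha|}(\alpha_0!)^2\alpha_1!\cdots\alpha_n!$, the maps $X_k$ are second Gevrey in $(t,y)$, and each $X_k(t,\cdot\,)$ extends analytically across $\{y_n=0\}$. Both classes are closed under composition and inversion~\cite{Ko}, so the same regularity holds when the sheets are written as graphs.
\end{remark}

\section{Regularity for minimal submanifolds and mean curvature flow}\label{sec:smooth}

\subsection{Setup}
We prove the two theorems simultaneously. For Theorem~\ref{thm:A} we put $s=1$ and regard $M_{k,t}=M_k$ as a static flow. For Theorem~\ref{thm:B} we put $s=2$.

Choose smooth (real-analytic) coordinates $(x',z)\in\R^{n-1}\times E$ on $N$, where $E=\R^{l+1}$, such that $Z=0$, the metric is Euclidean at $0$, and $T_0\Gamma_0=\R^{n-1}\times\{0\}$. Let $\nu_k\in E$ be the inward unit conormal of $M_{k,0}$ at $0$. Then
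\[
T_0M_{k,0}=\R^{n-1}\times\R\nu_k,\qquad\sum_k\theta_k\nu_k=0 .
\]
Let $P_k$ be the orthogonal projection of $E$ onto $\nu_k^\perp\subset E$, and define
\[
W=\nu_1^\perp\oplus\dots\oplus\nu_q^\perp,\qquad
\langle v,w\rangle=\sum_k\theta_k\,v_k\cdot w_k,\qquad
Pz=(P_1z,\dots,P_qz).
\]
The map $P:E\to W$ is injective: a nonzero vector in its kernel would be parallel to every $\nu_k$, and all the tangent planes would coincide. This is our only use of the hypothesis on the tangent planes.

Let $\Pi$ be the orthogonal projection of $W$ onto $P(E)$, and let $R:W\to E$ be a linear left inverse of $P$. Define $T_k:W\to E$ by $T_kv=v_k+(\nu_k\cdot Rv)\,\nu_k$. Then
\begin{equation}\label{eq:TP}
T_kPz=z\quad\text{for all }z\in E\text{ and all }k.
\end{equation}

\subsection{A common parametrization}

\begin{lemma}\label{lem:param}
There is a $W$-valued $C^{s+\mu}$ function $v$ near $0$ in $\HH$, with $v(0)=0$, $Dv(0)=0$, and $v=\Pi v$ on $S$, such that
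\begin{equation}\label{eq:X}
X_k(t,y)=\big(y',\;y_n\nu_k+T_kv(t,y)\big)
\end{equation}
parametrizes $M_{k,t}$ near $0$ for every $k$ and all small $t$. On $S$ the maps $X_k$ agree and parametrize $\Gamma_t$. If $s=1$, then $v$ is independent of $t$ and is smooth in $\{y_n>0\}$.
\end{lemma}

\begin{proof}
Near the origin, write $\Gamma_t=\{(x',\zeta(t,x'))\}$ and
\[
M_{k,t}=\big\{\big(x',\,\sigma\nu_k+u_k(t,x',\sigma)\big):\sigma\geq\nu_k\cdot\zeta(t,x')\big\}.
\]
Here $\zeta$ and $u_k$ are $C^{s+\mu}$, take values in $E$ and $\nu_k^\perp$ respectively, and vanish at the origin together with their spatial gradients. Extend $u_k$ as a $C^{s+\mu}$ function to a full neighborhood of the origin, by higher order reflection in the variable $\sigma-\nu_k\cdot\zeta$. Since $D_\sigma u_k(0)=0$, the implicit function theorem gives a unique small solution $v=v(t,y)$ of
\begin{equation}\label{eq:implicit}
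v_k=u_k(t,y',\,y_n+\nu_k\cdot Rv),\qquad k=1,\dots,q.
\end{equation}
It is $C^{s+\mu}$, and $v(0)=0$, $Dv(0)=0$.

The inclusion $\Gamma_t\subset M_{k,t}$ says that $P_k\zeta=u_k(t,x',\nu_k\cdot\zeta)$. Thus $P\zeta(t,y')$ solves \eqref{eq:implicit} when $y_n=0$. By uniqueness $v=P\zeta$ on $S$, and by \eqref{eq:TP} we have $X_k=(y',\zeta)$ there.

The map $y\mapsto(y',y_n+\nu_k\cdot Rv)$ is $C^1$-close to the identity near $0$ and takes $\{y_n=0\}$ to $\{\sigma=\nu_k\cdot\zeta\}$. Hence it takes $\{y_n\geq0\}$ diffeomorphically onto $\{\sigma\geq\nu_k\cdot\zeta\}$ near $0$. By \eqref{eq:implicit}, its composition with the graph map of $u_k$ is $X_k$. Finally, for $y_n>0$, \eqref{eq:implicit} involves only interior points of the sheets, where the $u_k$ are smooth. This gives the last assertion.
\end{proof}

\subsection{The differential system}
The point $X_k$ and the vectors $D_iX_k$ are affine functions of $(y,v,Dv)$. So the area element $\sqrt{\det g(D_iX_k,D_jX_k)}$ equals $J_k(y,v,Dv)$, where $J_k(y,v,p)$ is smooth (real-analytic) near $0\in\R^n\times W\times W^n$. Put $J=\sum_k\theta_kJ_k$. We denote its partial gradients with respect to $\langle\cdot,\cdot\rangle$ by $J_v,J_{p_i}\in W$, and put $G_i=p_i-J_{p_i}$.

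\begin{lemma}\label{lem:system}
There are smooth (real-analytic) functions $a_{ij}(y,v,p)\in\operatorname{End}(W)$ and $b(y,v,p)\in W$ such that
\begin{equation}\label{eq:small}
a_{ij}(0,0,0)=0,\qquad G_i(0,0,p)=O(|p|^2),
\end{equation}
and such that, with all coefficients evaluated at $(y,v,Dv)$,
\begin{equation}\label{eq:system}
\begin{gathered}
Lv=\sum_{i,j}a_{ij}D_iD_jv+b\quad\text{in }\{y_n>0\},\\
v=\Pi v,\qquad\Pi D_nv=\Pi G_n\quad\text{on }S.
\end{gathered}
\end{equation}
If $s=1$, then also
\begin{equation}\label{eq:div}
Lv=-\sum_iD_i(G_i)-J_v\quad\text{in }\{y_n>0\}.
\end{equation}
\end{lemma}

\begin{proof}
We first expand $J$ at $y=0$, $v=0$, where the metric is Euclidean. The component of $D_iX_k$ normal to $T_0M_{k,0}$ is $p_{i,k}$, the $k$th entry of $p_i\in W$. The tangential components form a triangular matrix $B_k=I+O(|p|)$ with $\det B_k=1+\nu_k\cdot Rp_n$. Therefore
\[
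J_k(0,0,p)=\sqrt{\det\big(B_k^TB_k+(p_{i,k}\cdot p_{j,k})_{ij}\big)}
=1+\nu_k\cdot Rp_n+\tfrac12\sum_i|p_{i,k}|^2+O(|p|^3).
\]
The linear terms cancel in the weighted sum because $\sum\theta_k\nu_k=0$. Thus
\begin{equation}\label{eq:expansion}
J(0,0,p)=\sum_k\theta_k+\tfrac12\sum_i\langle p_i,p_i\rangle+O(|p|^3),
\end{equation}
which proves the assertion about $G_i$.

Next, vary $v(t,\cdot\,)$ by a function $\varphi$ with compact support in $\{y_n>0\}$. This varies $X_k$ by $(0,T_k\varphi)$. The first variation formula and the equation $H_k=(D_tX_k)^\perp=(0,T_kD_tv)^\perp$ give
\[
\int\Big\langle\sum_iD_i(J_{p_i})-J_v,\varphi\Big\rangle\,dy
=\sum_k\theta_k\int g\big(H_k,(0,T_k\varphi)\big)J_k\,dy
=\int\langle\Lambda D_tv,\varphi\rangle\,dy,
\]
where $\perp$ is the projection normal to the $k$th sheet and $\Lambda=\Lambda(y,v,Dv)$ is defined by
\[
\langle\Lambda w,\varphi\rangle=\sum_k\theta_kJ_k\,g\big((0,T_kw)^\perp,(0,T_k\varphi)^\perp\big).
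\]
Hence
\[
\Lambda D_tv=\sum_iD_i(J_{p_i})-J_v .
\]
When $D_tv=0$ this is \eqref{eq:div}. In general, $\Lambda$ is a smooth (real-analytic) function of $(y,v,p)$. At the origin $(0,T_kw)^\perp=(0,w_k)$, so $\Lambda(0,0,0)=I$. Expanding the derivatives and multiplying by $\Lambda^{-1}$ gives the equation in \eqref{eq:system} with $a_{ij}=\Lambda^{-1}J_{p_ip_j}-\delta_{ij}I$. This vanishes at the origin by \eqref{eq:expansion}.

It remains to prove the second boundary condition. On $S$ we have $J_k=J_\Gamma\,|N_k|_g$. Here $J_\Gamma$ is the area element of $\Gamma_t$, which is the same for every $k$ (and equals $1$ if $n=1$), and $N_k$ is the component of $D_nX_k$ normal to $\Gamma_t$. Note that $N_k/|N_k|_g=-\eta_k$. By \eqref{eq:TP}, varying $p_n$ by $Pz$ varies every $D_nX_k$ by the same vector $(0,z)$. So, by \eqref{eq:balance},
\[
\langle J_{p_n},Pz\rangle=-J_\Gamma\;g\Big(\sum_k\theta_k\eta_k,\,(0,z)\Big)=0\quad\text{for all }z\in E.
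\]
That is, $\Pi J_{p_n}=0$, or $\Pi D_nv=\Pi G_n$.
\end{proof}

\subsection{Smoothness}\label{sec:rescale}
For small $\eps>0$, replace $v$ by $\eps^{-1}v(\eps^2t,\eps y)$. Since $v$ and $Dv$ vanish at the origin, the new function satisfies $\|v\|_{s;Q_1}\leq C\eps^\mu$. It solves \eqref{eq:system}, and \eqref{eq:div} if $s=1$, with the coefficients evaluated at $(\eps y,\eps v,Dv)$ and with $b$ and $J_v$ multiplied by $\eps$. We write the rescaled form of \eqref{eq:system} as
\begin{equation}\label{eq:scaled}
Lv=F\ \text{ in }\{y_n>0\},\qquad v=\Pi v,\quad\Pi D_nv=G\ \text{ on }S,
\end{equation}
where
\[
F=\sum_{i,j}a_{ij}(\eps y,\eps v,Dv)D_iD_jv+\eps\,b(\eps y,\eps v,Dv),\qquad G=\Pi G_n(\eps y,\eps v,Dv).
\]

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B} in the case $N$ is smooth]
By Lemma~\ref{lem:param}, it suffices to show that $v$ is smooth up to $S$ near the origin.

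\emph{Tangential derivatives.} We claim that, for a fixed small $\eps$, every tangential derivative of $v$ lies in $C^{s+\mu}(Q_\rho)$ for all $\rho\in(\frac12,1)$. Suppose this is known for derivatives of length at most $m$, as it is for $m=0$. Let $\beta$ be tangential with $\#\beta=m$. Let $\nabla^\tau$ be the difference quotient with small step $\tau$ in one of the variables $t,y_1,\dots,y_{n-1}$, and put
\[
w=\nabla^\tau\partial^\beta v,\qquad h=\nabla^\tau\partial^\beta G .
\]
Then $w=\Pi w$ and $\Pi D_nw=h$ on $S$.

To compute $Lw$ we use \eqref{eq:scaled} if $s=2$, and the rescaled \eqref{eq:div} if $s=1$. Each nonlinear term $F$, $G$, $G_i$, $\eps J_v$ has the form $\Phi(\eps,y,\mathbf v)$ with $\Phi$ smooth. Here $\mathbf v=(v,Dv,D^2v)$ for $F$, which we measure in $\|\cdot\|_0$, and $\mathbf v=(v,Dv)$ for the other terms, which we measure in $\|\cdot\|_{s-1}$. The chain rule gives
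\[
\nabla^\tau\partial^\beta\big(\Phi(\eps,y,\mathbf v)\big)=\Psi\,\nabla^\tau\partial^\beta\mathbf v+f .
\]
If $m\geq1$ then $\Psi=\Phi_{\mathbf v}(\eps,y,\mathbf v)$. If $m=0$ then $\Psi$ is the mean of $\Phi_{\mathbf v}$ over the segment from $(y,\mathbf v)$ to its translate. By \eqref{eq:small} we have $\Phi_{\mathbf v}(0,y,0)=0$, so in both cases $\Psi$ has norm at most $C\eps^\mu$. The remainder $f$ involves only tangential derivatives of $\mathbf v$ of length at most $m$, and difference quotients of those of length less than $m$. By the induction hypothesis its norm stays bounded as $\tau\to0$. So does $\|w\|_0$, because $D\partial^\beta v$ and $D_t\partial^\beta v$ are in $C^\mu$. Thus on every $Q_{\rho'}$ with $\frac12\leq\rho'\leq\rho$,
\[
\|Lw\|_{s-2}+\|h\|_{s-1}\leq C\eps^\mu\|w\|_s+C',\qquad\|w\|_0\leq C',
\]
where $C$ is independent of $\eps,m,\rho,\rho',\tau$, and $C'$ is independent of $\rho',\tau$.

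The quantity $K=\sup\{d^s\|w\|_{s;Q_{\rho-d}}:0<d\leq\rho-\frac12\}$ is finite. Lemma~\ref{lem:local}, applied on $Q_{\rho-d}$ with $\delta=d/2$, gives
\[
K\leq\big(\tfrac12+C\eps^\mu\big)K+CC' .
\]
Fix $\eps$, independently of $m$, so that $C\eps^\mu\leq\frac14$. Then $K$ is bounded as $\tau\to0$, and the claim for length $m+1$ follows from the Arzel\`a--Ascoli theorem.

\emph{Normal derivatives.} We now know that $\partial^\alpha v$ is continuous up to $S$ whenever $\alpha_n\leq1$. For small $\eps$ the equation can be written as
\[
D_n^2v=(I+a_{nn})^{-1}\Big(D_tv-\sum_{i<n}D_i^2v-\sum_{(i,j)\neq(n,n)}a_{ij}D_iD_jv-\eps b\Big).
\]
No derivative of $v$ on the right contains $D_n$ more than once. So if all $\partial^\alpha v$ with $\alpha_n\leq j$ exist and are continuous up to $S$, where $j\geq1$, then the same is true for $\alpha_n\leq j+1$. Hence $v$ is smooth.
\end{proof}

\section{Gevrey regularity}\label{sec:gevrey}

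The analytic cases of both theorems are consequences of the following statement about \eqref{eq:system}.

\begin{theorem}\label{thm:gevrey}
Let $a_{ij}$, $b$, and $G_n$ be real-analytic near the origin and satisfy \eqref{eq:small}. Let $v$ be a solution of \eqref{eq:system} that is smooth near $0$ in $\HH$, with $v(0)=0$ and $Dv(0)=0$. Then there is a constant $K$ such that $|\partial^\alpha v|\leq K^{|\alpha|+1}|\alpha|!$ for all $\alpha$ on a fixed neighborhood of $0$ in $\HH$.
\end{theorem}

\begin{proof}
Rescale as in Section~\ref{sec:rescale}. Then $v$ is smooth on $Q_1$, solves \eqref{eq:scaled}, and satisfies
\begin{equation}\label{eq:start}
\|v\|_{2;Q_1}+\|Dv\|_{2;Q_1}\leq C\eps .
\end{equation}
Fix an integer $m\geq1$. For $0\leq r\leq1$ and $f\in C^\infty(Q_1)$ define
\begin{gather*}
\omega_\alpha(d)=\frac{r^{\alpha_n}(rd)^{|\alpha|}}{|\alpha|!},\qquad
|f|_{s,\alpha}=\sup_{0<d\leq1/2}\omega_\alpha(d)\,\|\partial^\alpha f\|_{s;Q_{1-d}},\\
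|f|_s=\sum_{\#\alpha\leq m}|f|_{s,\alpha},
\end{gather*}
with $\omega_0=1$. Put $A_\alpha=|v|_{2,\alpha}$ and $A=|v|_2$. These numbers are finite. We shall bound $A$ for some $r>0$, uniformly in $m$. All constants below are independent of $m$, $r$, $\alpha$, and $\eps$.

\emph{Step 1: the nonlinear terms.} For $\beta\leq\alpha$, Vandermonde's identity gives
\[
\binom\alpha\beta\leq\binom{2\alpha_0}{2\beta_0}\prod_{i=1}^n\binom{\alpha_i}{\beta_i}\leq\binom{|\alpha|}{|\beta|},
\qquad\text{so}\qquad\binom\alpha\beta\omega_\alpha\leq\omega_\beta\,\omega_{\alpha-\beta}.
\]
By the Leibniz rule and \eqref{eq:product}, it follows that $|f_1f_2|_s\leq C|f_1|_s|f_2|_s$. A convergent power series in functions of sufficiently small norm can therefore be estimated term by term. Also, by \eqref{eq:product},
\[
|y|_1\leq C,\qquad|v|_1+|Dv|_1+|D^2v|_0\leq CA,\qquad|f|_0\leq C|f|_1 .
\]
By \eqref{eq:small}, the series of $a_{ij}(\eps y,\eps v,Dv)$ has no constant term. The series of $G$ has no constant term and no term that is a constant multiple of a component of $Dv$. Hence there is $c>0$ such that
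\begin{equation}\label{eq:nonlinear}
|F|_0+|G|_1\leq C(\eps+A^2)\qquad\text{whenever }\eps\leq c\text{ and }A\leq c .
\end{equation}

\emph{Step 2: tangential derivatives.} If $|\alpha|\leq1$, then $A_\alpha\leq C\eps$ by \eqref{eq:start}. Let $\alpha$ be tangential with $j=|\alpha|\geq2$. Choose $\beta\leq\alpha$ with $|\beta|=j-2$, so that $\|\partial^\alpha v\|_0\leq C\|\partial^\beta v\|_2$. Given $d\in(0,\frac12]$, put $\delta=d/j$ and $d'=d-\delta$. Lemma~\ref{lem:local} with $s=2$ gives
\[
\|\partial^\alpha v\|_{2;Q_{1-d}}\leq\tfrac18\|\partial^\alpha v\|_2+C\big(\|\partial^\alpha F\|_0+\|\partial^\alpha G\|_1+\delta^{-2}\|\partial^\beta v\|_2\big),
\]
with the norms on the right taken over $Q_{1-d'}$. Since $(d/d')^j=(1-1/j)^{-j}\leq4$, we have
\[
\omega_\alpha(d)\leq4\,\omega_\alpha(d'),\qquad
\delta^{-2}\omega_\alpha(d)=\frac{j}{j-1}\,r^2\omega_\beta(d)\leq8r^2\omega_\beta(d').
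\]
Multiply by $\omega_\alpha(d)$, take the supremum over $d$, and absorb the term $\frac12A_\alpha$. The result is
\begin{equation}\label{eq:tangential}
A_\alpha\leq C\big(|F|_{0,\alpha}+|G|_{1,\alpha}+r^2A_\beta\big).
\end{equation}

\emph{Step 3: the other derivatives.} For any smooth $w$ and $0<\lambda\leq1$ we have, on $Q_{1-d}$,
\begin{equation}\label{eq:Dn}
\|D_nw\|_2\leq C\Big(\sum_{i=1}^{n-1}\|D_iw\|_2+\lambda\|D_tw\|_2+\lambda^{-1}\|w\|_2+\|D_nLw\|_0\Big).
\end{equation}
Indeed, $\sup|D_nw|\leq C\|w\|_2$, and $[DD_iD_nw]_0\leq C\|D_iw\|_2$ for $i<n$. The seminorm $[D_tD_nw]_0$ is bounded by applying \eqref{eq:interp2} to $D_tw$. The only remaining derivative is
\[
D_n^3w=D_tD_nw-\sum_{i<n}D_i^2D_nw-D_nLw .
\]

Let $\alpha=\beta+e_n$ and $j=|\alpha|$. We may assume $r>0$, since otherwise $A_\alpha=0$. Apply \eqref{eq:Dn} with $w=\partial^\beta v$ and $\lambda=rd/j$. At the same value of $d$,
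\[
\omega_\alpha=r\,\omega_{\beta+e_i}\ \ (1\leq i<n),\qquad
\lambda\,\omega_\alpha=\frac{j+1}{j}\,r\,\omega_{\beta+e_0},\qquad
\lambda^{-1}\omega_\alpha=r\,\omega_\beta .
\]
Since $D_nLw=\partial^\alpha F$, we obtain
\begin{equation}\label{eq:normal}
A_\alpha\leq C|F|_{0,\alpha}+Cr\Big(A_\beta+\sum_{i=0}^{n-1}A_{\beta+e_i}\Big).
\end{equation}

\emph{Step 4: conclusion.} Sum these estimates over $\#\alpha\leq m$. Every multi-index on the right of \eqref{eq:tangential} or \eqref{eq:normal} has length at most $m$ and occurs at most $C(n)$ times. Therefore
\[
A\leq C\big(\eps+|F|_0+|G|_1+rA\big).
\]
Fix $r_0\in(0,1]$ with $Cr_0\leq\frac12$. By \eqref{eq:nonlinear},
\begin{equation}\label{eq:quadratic}
A\leq C_1(\eps+A^2)\qquad\text{whenever }r\leq r_0,\ \eps\leq c,\text{ and }A\leq c .
\end{equation}
Now $A=A(r)$ is a polynomial in $r$. By \eqref{eq:start}, after enlarging $C_1$, we have $A(0)\leq C_1\eps$. Fix $\eps\leq c$ so small that $2C_1\eps\leq c$ and $4C_1^2\eps<1$. Then \eqref{eq:quadratic} excludes the value $A(r)=2C_1\eps$ for $r\in[0,r_0]$. By continuity $A(r_0)<2C_1\eps$.

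Neither $r_0$ nor $\eps$ depends on $m$. Taking $d=\frac12$, we conclude that
\[
\sup_{Q_{1/2}}|\partial^\alpha v|\leq2C_1\eps\,(2/r_0^2)^{|\alpha|}\,|\alpha|!\quad\text{for all }\alpha .
\]
Undoing the rescaling finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B} in the case $N$ is real-analytic]
By Section~\ref{sec:smooth}, the function $v$ of Lemma~\ref{lem:param} is smooth near $0$ and solves \eqref{eq:system} with real-analytic coefficients. Theorem~\ref{thm:gevrey} and \eqref{eq:X} give \eqref{eq:gevreyX}. By Remark~\ref{rem:gevrey}, the sheets and their common boundary are second Gevrey and have real-analytic time-slices. This proves Theorem~\ref{thm:B}. In Theorem~\ref{thm:A} the maps $X_k$ do not depend on $t$, so $M_k$ and $\Gamma$ are real-analytic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S.~Agmon, A.~Douglis, and L.~Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions.~I}, Comm. Pure Appl. Math. \textbf{12} (1959), 623--727.

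\bibitem{Bl} S.~Blatt, \emph{On the analyticity of solutions to non-linear elliptic partial differential equations}, arXiv:2009.08762.

\bibitem{DGK} D.~Depner, H.~Garcke, and Y.~Kohsaka, \emph{Mean curvature flow with triple junctions in higher space dimensions}, Arch. Ration. Mech. Anal. \textbf{211} (2014), 301--334; arXiv:1207.2351.

\bibitem{Fr} A.~Friedman, \emph{On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations}, J. Math. Mech. \textbf{7} (1958), 43--59.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{KNS} D.~Kinderlehrer, L.~Nirenberg, and J.~Spruck, \emph{Regularity in elliptic free boundary problems.~I}, J. Analyse Math. \textbf{34} (1978), 86--119.

\bibitem{Ko} H.~Komatsu, \emph{The implicit function theorem for ultradifferentiable mappings}, Proc. Japan Acad. Ser. A \textbf{55} (1979), 69--72.

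\bibitem{Kr14} B.~Krummel, \emph{Regularity of minimal hypersurfaces with a common free boundary}, Calc. Var. Partial Differential Equations \textbf{51} (2014), 525--537; arXiv:1309.6245.

\bibitem{Kr16} B.~Krummel, \emph{Regularity of minimal submanifolds and mean curvature flows with a common free boundary}, arXiv:1609.08036.

\bibitem{Kry} N.~V.~Krylov, \emph{Lectures on elliptic and parabolic equations in H\"older spaces}, Grad. Stud. Math. 12, Amer. Math. Soc., 1996.

\bibitem{LSU} O.~A.~Lady\v{z}enskaja, V.~A.~Solonnikov, and N.~N.~Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem{MN} C.~B.~Morrey, Jr. and L.~Nirenberg, \emph{On the analyticity of the solutions of linear elliptic systems of partial differential equations}, Comm. Pure Appl. Math. \textbf{10} (1957), 271--290.

\bibitem{SW} F.~Schulze and B.~White, \emph{A local regularity theorem for mean curvature flow with triple edges}, J. Reine Angew. Math. \textbf{758} (2020), 281--305; arXiv:1605.06592.

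\bibitem{Sim93} L.~Simon, \emph{Cylindrical tangent cones and the singular set of minimal submanifolds}, J. Differential Geom. \textbf{38} (1993), 585--652.

\end{thebibliography}

\end{document}
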